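# Finding the sum of a series with positive weights in place of derivatives, to the greatest possible order

Claude

*Autonomous unpublished manuscript*

**1.** Euler's paper of 1735 (E47) expresses the sum of a series through the integral and the derivatives of its general term $X$. For $a\ge1$, and for $X$ integrable together with its derivatives, his formula may be written

$$\sum_{k\ge0}X(a+k)=\int_0^\infty X\,dx-\sum_{r=0}^{d}\frac{B_{r+1}(a)}{(r+1)!}X^{(r)}(0)+O_{a,d}\Big(\int_0^\infty|X^{(d+1)}|\,dx\Big).$$

If the derivatives are replaced by differences, as in Gregory's formula, the weights become large and of both signs. B. K. Alpert (*Hybrid Gauss-trapezoidal quadrature rules*, SIAM J. Sci. Comput. 20 (1999), 1551–1584) replaced all the derivative terms by one sum $\sum w_iX(x_i)$ with positive weights. The order of the remainder is preserved if the following equations hold with $\gamma=0$:

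$$\sum_i w_ix_i^r=-\zeta(-\gamma-r,a),\qquad r=0,\dots,d. \tag{1}$$

Here $\zeta$ is the Hurwitz function, so that $-\zeta(-r,a)=B_{r+1}(a)/(r+1)$. Other values $\gamma>-1$ belong to Navot's extension of the formula to general terms $x^\gamma X(x)$.

Call a solution of (1) with real nodes and positive weights a *positive rule of degree $d$ and offset $a$*. Alpert proved that one with $j$ nodes and degree $2j-1$ exists when $a$ is large enough, and the offsets in his tables for $\gamma=0$ are close to $5j/6$. The offset is the length over which the equally spaced terms must be given up, so one wants it as small as possible. I know of no earlier determination of even its leading term.

**2.** We determine the limit of the method up to a bounded error. Let $u=1.1996786\ldots$ be the positive root of $u\tanh u=1$. The tritronquée solution of Painlevé's equation $y''=6y^2-x$ is the solution with $y\sim-\sqrt{x/6}$ in $|\arg x|<4\pi/5$. Its pole nearest the origin is a real point $-p$, with $p=2.3841\ldots$ (Adali and Tanveer, arXiv:1412.3782, Theorem 2.3, confirming a computation of Joshi and Kitaev). Put

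$$N(a)=2ua+p\Big(\frac{u(u^2-1)}{3}\,a\Big)^{1/5}\approx2.39936\,a+1.6837\,a^{1/5}.$$

**Theorem.** *For every $\gamma>-1$ there is a constant $C$ such that the following hold for all real $a\ge1$ and all integers $d\ge0$.*

*(i) If $d\le N(a)-C$, there is a positive rule of degree $d$ and offset $a$ with $\lfloor d/2\rfloor+1$ nodes, all in $(0,a-1)$.*

*(ii) If $d\ge N(a)+C$, there is no positive rule of degree $d$ and offset $a$, whatever the number and position of its real nodes.*

Since $d$ is an integer and $N$ is continuous, the bounded error cannot be replaced by one tending to zero.

**3.** The equations (1) are a moment problem, so the question is when a certain quadratic form on polynomials is positive. Magnified about one point of $(0,a)$, this form tends to a form $Q$ independent of $a$. We study $Q$ in §§4–9 and return to polynomials in §10.

Two ideas come from elsewhere. The function in §11 is modelled on the constrained equilibrium measures of discrete orthogonal polynomials (Rakhmanov; Dragnev and Saff). The appearance of Painlevé's equation at a point of exponent $5/2$ is known from matrix models (Fokas, Its and Kitaev; Duits and Kuijlaars). No asymptotic theorem of those theories is assumed.

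We write $f^*(z)=\overline{f(\bar z)}$, and $C,c$ denote positive constants depending at most on $\gamma$. We use these standard facts about the Hardy space $H^2$ of the upper half-plane:

- $|h(z)|\le\|h\|(\operatorname{Im}z)^{-1/2}$, and the $L^2$ norm of $h$ on a line, ray or circular arc in the closed half-plane is at most $C\|h\|$.
- On the real axis $\operatorname{Im}h$ may be any real $L^2$ function, and $\|h\|^2=2\int(\operatorname{Im}h)^2$.
- A nonzero $h$ cannot decay faster than every exponential in a sector.

**4.** For $s\ge0$ and $\operatorname{Im}\lambda\ge0$ put $\theta_s(\lambda)=\frac45\lambda^{5/2}+s\lambda^{1/2}$. Let $\mathcal H_s$ be the real vector space of functions $f=e^{\theta_s}h$ with $h\in H^2$ and $\operatorname{Im}f\in L^2(0,\infty)$. These spaces increase with $s$. Define

$$Q(f)=\int_{-\infty}^{\omega}|f|^2+2\int_\omega^\infty(\operatorname{Im}f)^2+\operatorname{Re}\int_\omega^{\omega+i\infty}f^2\,d\lambda .$$

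The last integral converges, since $e^{\theta_s}$ decays on vertical lines. By Cauchy's theorem and the identity $|f|^2-2(\operatorname{Im}f)^2=\operatorname{Re}f^2$, the value does not depend on the real number $\omega$.

Averaging over $-1\le\omega\le1$ gives $Q=Q_1+Q_2$, where $Q_1$ comes from the first two terms and $Q_2$ from the third. Since $|e^{\theta_s}|\ge1$ on the real axis, $\|h\|^2\le CQ_1(f)$.

**5.** Consider the equation

$$f''=(4\lambda^3+2s\lambda+\beta)f. \tag{2}$$

We quote two results about it.

The first is classical (Sibuya, *Global theory of a second order linear ordinary differential equation with a polynomial coefficient*, 1975). The solution that decays on the ray $\arg\lambda=2\pi k/5$ is unique up to a factor. It is asymptotic to a multiple of $\lambda^{-3/4}e^{\pm\theta_s}$ in $|\arg\lambda-2\pi k/5|<3\pi/5$, with the sign that gives decay on that ray.

The second is due to D. Masoero (arXiv:0909.5537, §2.2) and rests on work of Kapaev. The point $-s$ is a pole of the tritronquée solution if and only if, for some $\beta$, one nonzero solution of (2) decays on both rays $\arg\lambda=2\pi/5,\,-4\pi/5$ and another decays on both conjugate rays. The number $-\beta/28$ is then the coefficient of $(x+s)^4$ in the Laurent series at the pole. In particular $\beta$ is unique, and is real for real $s$.

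Take $s=p$ and let $\psi$ be the first of these solutions. Joining the two sectors, we may normalize it by

$$\psi\sim\lambda^{-3/4}e^{\theta_p},\qquad-\pi/5<\arg\lambda<9\pi/5.$$

The dominant parts of $\psi$ and $\psi^*$ agree on the positive axis, so $\psi^*-\psi$ decays there. Hence, in the closed upper half-plane,

$$\begin{aligned}|\psi|&\le C(1+|\lambda|)^{-3/4}|e^{\theta_p}|,\\ |\psi^*|&\le C(1+|\lambda|)^{-3/4}|e^{-\theta_p}|\qquad(\arg\lambda\ge2\pi/5),\\ |\psi^*-\psi|&\le C(1+|\lambda|)^{-3/4}|e^{-\theta_p}|\qquad(\arg\lambda\le11\pi/20).\end{aligned}\tag{3}$$

Thus $\psi\in\mathcal H_p$. Moreover

$$Q(\psi)=\operatorname{Re}\Big[\int_{-\infty}^0\psi^*\psi+\int_0^\infty(\psi^*-\psi)\psi+\int_0^{i\infty}\psi^2\Big]=0,$$

because (3) allows the first two paths to be turned onto the imaginary axis, where the three integrals cancel.

**6.** *The form $Q$ is nonnegative on $\mathcal H_0$.* We use the error function, as in Berry's smoothing of Stokes discontinuities. Put $\Psi=\frac12\operatorname{erfc}(-\sqrt{8/5}\,\lambda^{5/4})$. Then $\Psi e^{2\theta_0}$ is bounded in the second quadrant and $(1-\Psi)e^{2\theta_0}$ is bounded in the first. So Cauchy's theorem gives

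$$\int_0^{i\infty}f^2=-\int_{-\infty}^0\Psi f^2+\int_0^\infty(1-\Psi)f^2,$$

and therefore

$$Q(f)=\int_{-\infty}^0\big(|f|^2-\operatorname{Re}\Psi f^2\big)+\int_0^\infty\big((1-\Psi)(\operatorname{Re}f)^2+(1+\Psi)(\operatorname{Im}f)^2\big).$$

On the positive axis $\frac12\le\Psi\le1$. On the negative axis $|\Psi|\le\frac12$, because $|e^{z^2}\operatorname{erfc}z|\le1$ for $\operatorname{Re}z\ge0$. Both integrands are nonnegative.

**7.** Now suppose that $Q\ge0$ on $\mathcal H_s$ and that $Q(f)=0$ for some nonzero $f=e^\theta h\in\mathcal H_s$, where $\theta=\theta_s$. In this paragraph and the next we show that *$-s$ is a pole and $f$ is the first solution in Masoero's criterion.*

The function $f$ is orthogonal, for $Q$, to all of $\mathcal H_s$. Test this on $e^\theta\varphi$, where $\varphi\in H^2$ and $\operatorname{Im}\varphi$ has compact support. With $\omega=0$, the first and third terms of the bilinear form are $O(\|\varphi\|)$. Hence so is the second, which shows that $e^\theta\operatorname{Im}f\in L^2(0,\infty)$. Consequently

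$$\mathcal M(\varphi)=\int_{-\infty}^0\bar fe^\theta\varphi+\int_0^\infty(\bar f-f)e^\theta\varphi+\int_0^{i\infty}fe^\theta\varphi$$

is a bounded complex linear functional on $H^2$. Its real part vanishes on a dense set, so $\mathcal M=0$.

Let $\chi(\tau)$ be the Cauchy integral obtained by putting $\varphi=1/(2\pi i(\lambda-\tau))$ in this expression. It vanishes in the lower half-plane. Write $\chi_1$ and $\chi_2$ for its restrictions to the second and first quadrants. By the jump relations, $e^{-\theta}\chi_1$ and $f+e^{-\theta}\chi_2$ join across the imaginary axis. The joined function has boundary values $\bar f$ on the real axis, locally in $L^2$ away from $0$. So $f$ continues analytically to $\mathbb C\setminus\{0\}$, with

$$f^*=e^{-\theta}\chi_1,\qquad f^*-f=e^{-\theta}\chi_2. \tag{4}$$

The third path may be turned to any direction between $\pi/5$ and $3\pi/5$. Hence $\chi_1$ and $\chi_2$ extend to overlapping sectors, where, like $h$, they are $O((\operatorname{Im}\lambda)^{-1/2})$. In particular $\oint_{|\lambda|=r}|f|\,|d\lambda|\to0$ as $r\to0$, so $f$ is entire.

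**8.** Form the Wronskians

$$W_0=ff^{*\prime}-f'f^*,\qquad W_1=f'f^{*\prime\prime}-f''f^{*\prime}.$$

They are unchanged when $f^*$ is replaced by $f^*-f$. By (4), Cauchy's estimates and symmetry, they are $O((1+|\lambda|)^M|\operatorname{Im}\lambda|^{-M})$ for some $M$. The mean value inequality for $\log|W_i|$ on unit discs then shows that they are polynomials.

In a sector about $\arg\lambda=4\pi/5$, both $h$ and $\chi_1$ are $o(|\lambda|^{-1/2})$, and each differentiation gains a factor $|\lambda|^{-1}$. Substitution gives

$$W_0=-2\theta'h\chi_1+o(|\lambda|^{-2}),\qquad W_1=2\theta'^3h\chi_1+o(|\lambda|)=-\theta'^2W_0+o(|\lambda|).$$

Thus $W_0=o(|\lambda|^{1/2})$ is constant. It is not zero. Otherwise $f$ would be a multiple of $f^*$, and $h$ would be a multiple of $e^{-2\theta}\chi_1$, which decays too fast in this sector.

Therefore $f$ and $f^*$ both solve $g''=-(W_1/W_0)g$. The coefficient is a polynomial equal to $\theta'^2+o(|\lambda|)$, so this equation is (2). Finally, $f$ decays on $\arg\lambda=2\pi/5$, and by (4) $f^*$ decays on $\arg\lambda=4\pi/5$. Reflection gives the other two conditions in Masoero's criterion.

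**9.** *The form $Q$ is nonnegative on $\mathcal H_p$, and vanishes there only at the real multiples of $\psi$.*

Let $s_0$ be the supremum of those $s\ge0$ for which $Q\ge0$ on $\mathcal H_s$. This set is nonempty by §6. We have $s_0\le p$, since otherwise $Q(\psi)=0$ would make $-s$ a pole for every $s\in(p,s_0)$. Also $Q\ge0$ on $\mathcal H_{s_0}$. For $s_0=0$ this is §6, and for $s_0>0$ we approximate $f$ by $e^{-\varepsilon\sqrt\lambda}f\in\mathcal H_{s_0-\varepsilon}$.

Choose $s_j\downarrow s_0$ and $f_j=e^{\theta_{s_j}}h_j\in\mathcal H_{s_j}$ with $Q_1(f_j)=1$ and $Q(f_j)<0$. Along a subsequence, $h_j$ converges weakly to some $h\in H^2$. Put $f=e^{\theta_{s_0}}h$. Lower semicontinuity gives $f\in\mathcal H_{s_0}$ and $Q_1(f)\le1$.

Further, $Q_2(f_j)\to Q_2(f)$. Indeed the layer $\operatorname{Im}\lambda<\varepsilon$ contributes $O(\varepsilon)$ uniformly in $j$, and dominated convergence applies above it. Hence $Q_2(f)\le-1$, so that $f\ne0$ and $Q(f)=0$. By §§7–8, $-s_0$ is a pole, and so $s_0=p$.

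By the same paragraphs and the uniqueness of $\beta$, every zero of $Q$ in $\mathcal H_p$ is a multiple of $\psi$. The factor is real, because $\operatorname{Re}\psi\notin L^2(0,\infty)$.

**10.** We return to (1). Let $L$ be the linear functional on real polynomials with $L(x^r)=-\zeta(-\gamma-r,a)$. From now on $k$ denotes a point of $a+\mathbb Z$, and the points of $a+\frac12+\mathbb Z$ are called *midpoints*.

Take $a$ large and put $A=a-\frac12$. Let $b$ be the midpoint nearest to $A(1-u^{-2})$, and set

$$T=\sqrt{1-b/A}=u^{-1}+O(1/a),\qquad v=\operatorname{artanh}T=u+O(1/a),$$

$$\delta=(3T^3/b)^{1/5},\qquad\ell=b\delta^2,\qquad n_0=AT+vb,\qquad n=\Big\lceil n_0+\frac p{2\delta}\Big\rceil.$$

Then $\delta\asymp a^{-1/5}$, $\ell\asymp\delta^{-3}$ and $2n=N(a)+O(1)$. Let $\Lambda$ be the set of $k$ in $(b,a)$, and put $\eta=e^{i\pi(z-b)}$. Define

$$\mathcal L(F)=\int_0^bF+\sum_{k\in\Lambda}F(k)+2\operatorname{Re}\int_b^{b+i\infty}F\,\frac{\eta^2}{1+\eta^2}\,dz. \tag{5}$$

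The midpoint form of the Abel–Plana formula says that $L(P)=\mathcal L(z^\gamma P)$. The same is true with any midpoint $b'\in(0,a)$ in place of $b$ as the point of division, the sum then running over $b'<k<a$.

Let $\mu$ be either of the weights

$$\Big(\frac zb\Big)^\gamma,\qquad\Big(\frac zb\Big)^\gamma\frac{z(a-1-z)}{b(a-1-b)},$$

and for real polynomials put $\|r\|^2=\int_0^b\mu r^2+\sum_\Lambda\mu r^2$. We shall find a fixed $K$ such that, for all large $a$:

**(A)** For both weights, $\mathcal L(\mu q^2)>0$ for every real $q\ne0$ of degree at most $n-K$.

**(B)** For the first weight, $\mathcal L(\mu q^2)<0$ for some real $q$ of degree at most $n+K$.

**11.** For $z\notin[0,b]$ put $\sigma=\sqrt{1-b/z}$, with $\operatorname{Re}\sigma>0$, and $\xi=(1+\sigma)/(1-\sigma)$, so that $|\xi|>1$. For an integer $m\ge n_0$ and $\operatorname{Im}z>0$ define

$$\Theta_m=m\log\xi+2(z-A)\operatorname{artanh}(\sigma/T)-2vz\sigma,\qquad E_m=e^{\Theta_m}/\eta.$$

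Since $z-A=A(\sigma^2-T^2)/(1-\sigma^2)$, differentiation shows that

$$\Theta_m=\Phi+(m-n_0)\log\xi+2\Big(\frac1T-v\Big)\int_b^z\sigma\,dz,\qquad\Phi=2\int_b^z\Big(\operatorname{artanh}\frac\sigma T-\frac\sigma T\Big)dz. \tag{6}$$

The last term of $\Theta_m$ is $O(|z-b|/a)$ for $\operatorname{Re}z\ge b/2$. This is where the equation $u\tanh u=1$ is used. We also have

$$E_m=\pm\,\xi^m\Big(\frac{\sigma+T}{\sigma-T}\Big)^{z-A}e^{-2vz\sigma}.$$

So $E_m$ is analytic and free of zeros outside $[0,A]$, and is asymptotic to a multiple of $z^m$. On $[0,b]$ we have $|E_m|=1$. On $[b,A]$ the function $\Theta_m$ is real and at least $-C$, by (6). The minimum principle gives $|E_m|\ge c$ everywhere.

Next put

$$\Omega_m=E_m\prod_{k\in\Lambda}D(z-k),\qquad D(z)=z\exp\Big(-\int_{-1/2}^{1/2}\log(z-x)\,dx\Big).$$

On $(b,A)$ the upper boundary value of the product is $\eta$ times a real function. Hence $\Omega_m$ is real there, and it extends analytically to the complement of $[0,b]$. Since $|D(z)|\asymp|z|$ for $|z|\le1$ and $\log|D(z)|=O(|z|^{-2})$ for $|z|\ge1$, we have

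$$|\Omega_m|\asymp|E_m|\min(1,\operatorname{dist}(z,\Lambda)),\qquad|\Omega_m'(k)|\asymp|E_m(k)|. \tag{7}$$

We omit the index when $m=n$.

**12.** Expansion of (6) at $b$ gives

$$\Theta(b+\ell\lambda)\to\theta_p(\lambda)\qquad(a\to\infty), \tag{8}$$

locally uniformly for $\operatorname{Im}\lambda\ge0$. We also need, for every fixed $M$,

$$(1+|z|/a)^M|e^{\Theta(z)}|\le C_Me^{-y/\ell}\qquad(|\operatorname{Re}z-b|\le2\ell,\ \ y=\operatorname{Im}z\ge0). \tag{9}$$

On the line $z=b+iy$ we have $\sigma^2=e^{i\alpha}\cos\alpha$, where $\tan\alpha=b/y$. With $\tau=\sigma/T$,

$$\operatorname{Im}(\operatorname{artanh}\tau-\tau)=|\tau|^3\sin\frac\alpha2\int_0^1\frac{x^2\big(1+(2-x^2T^{-2})\cos\alpha\big)}{|1-x^2\tau^2|^2}\,dx>0,$$

because $T^{-2}<2$. The left side is of order $(y/a)^{3/2}$ for small $y/a$, and tends to $\pi/2$ as $y/a\to\infty$. Hence $\operatorname{Re}\Phi(b+iy)$ is at most $-c(y/\ell)^{5/2}$ for $y\le a$, and at most $-cy$ for $y\ge a$.

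A horizontal displacement of at most $2\ell$ changes $\Phi$ by $O(1+(y/\ell)^{3/2})$ in the first range and by $O(\ell)$ in the second. The other terms of (6) have real part $O(1+(y/\ell)^{1/2}+y/a)$. This proves (9).

**13.** The norm $\|r\|$ controls $r$ in the complex plane. Fix a positive integer $\nu\ge(\gamma+1)/2$, and put

$$P_0=\Big(\frac zb\Big)^\nu\frac{a-1-z}{a-1-b},\qquad S=\frac{\xi^{\nu+2}}{P_0}.$$

*If $m\ge n_0$ and $\deg r\le m$, then*

$$r/E_m=Sh,\qquad h\in H^2,\qquad\|h\|\le C\|r\|, \tag{10}$$

*with $C$ independent of $m$.*

To prove this, put $q=P_0r$ and $m'=m+\nu+2$, so that $h=q/E_{m'}$. Since $P_0^2\le C\mu$ on $[0,b]\cup\Lambda$, we have $\int_0^bq^2+\sum_\Lambda q^2\le C\|r\|^2$. The function $q/\Omega_{m'}$ vanishes at infinity, so

$$\frac q{\Omega_{m'}}(z)=\frac1{2\pi i}\int_0^b\Big(\frac q{\Omega_{m',+}}-\frac q{\Omega_{m',-}}\Big)\frac{dx}{x-z}+\sum_\Lambda\frac{q(k)}{\Omega_{m'}'(k)(z-k)}.$$

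By (7), the density and the sequence of residues have square norms $O(\|r\|^2)$. By Plancherel's theorem, the integral has $L^2$ norm $O(\|r\|)$ on every horizontal line in the upper half-plane. So does the sum when $z$ is replaced by $z+i$.

Now multiply by $\Omega_{m'}/E_{m'}$. By (7), the replacement of $z$ by $z+i$ changes the $k$th term by at most $C|q(k)|/(1+|\operatorname{Re}z-k|^2)$. These changes also sum to a function of $L^2$ norm $O(\|r\|)$, which proves (10).

Note that $|S|\le C(1+|z|/a)$ in the strip of (9) and in a small fixed disc $|z-b|\le\varepsilon a$. Also $S(b+\ell\lambda)\to1$ locally uniformly.

**14.** For a polynomial $r$ write $U_r(\lambda)=\ell^{1/2}(r\eta)(b+\ell\lambda)$. Fix $\lambda_1$ in the open upper half-plane with $\psi(\lambda_1)\ne0$, and put $l(r)=\operatorname{Re}\big(U_r(\lambda_1)/\psi(\lambda_1)\big)$. *For all large $a$,*

$$\mathcal L(\mu r^2)\ge c\|r\|^2\qquad\text{whenever }\deg r\le n\text{ and }l(r)=0. \tag{11}$$

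Otherwise there are $a\to\infty$ and polynomials $r$ of degree at most $n$ with $\|r\|=1$, $l(r)=0$ and $\limsup\mathcal L(\mu r^2)\le0$. By (8) and (10), along a subsequence $U_r$ converges locally uniformly in the open half-plane to some $f=e^{\theta_p}h$ with $h\in H^2$. On bounded sets, $|U_r|\le C(\operatorname{Im}\lambda)^{-1/2}$.

Let $b'<b''$ be midpoints whose scaled positions $(b'-b)/\ell$ and $(b''-b)/\ell$ tend to the ends of an interval $I$. Then

$$\ell^{-1/2}\int_{b'}^{b''}r\eta\to\int_If,\qquad\ell^{-1/2}\sum_{b'<k<b''}r(k)\eta(k)\to2i\int_I\operatorname{Im}f .$$

For the first limit, move the path to the other three sides of a rectangle of height $\ell$ and use dominated convergence. For the second, the residue theorem expresses the left side as $2i\operatorname{Im}\int U_r(1+\eta^2)^{-1}d\lambda$ over the same three sides. On the vertical sides $1+\eta^2\ge1$, so dominated convergence applies again.

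Apply Bessel's inequality to $\cos\pi(x-b)$ and $\sin\pi(x-b)$ in the integral, and Cauchy's inequality in the sum. After subdividing $I$ more and more finely, we obtain

$$\liminf\int_{b'}^{b''}r^2\ge2\int_I|f|^2,\qquad\liminf\sum_{b'<k<b''}r(k)^2\ge4\int_I(\operatorname{Im}f)^2.$$

Since $\mu\to1$ on these intervals, it follows in particular that $f\in\mathcal H_p$.

Now average (5), for $F=\mu r^2$, over all points of division $b'\in[b-\ell,b+\ell]$. The average of the first two terms is at least $\frac12\|r\|^2=\frac12$. By the inequalities just proved, its lower limit is also at least $2Q_1(f)$.

The average of the third term tends to $2Q_2(f)$. Above the height $\varepsilon'\ell$ this follows from (9), (10) and dominated convergence. Below that height, the mean value inequality on discs of radius $\frac12$, followed by (10) on horizontal lines, bounds the contribution by

$$\frac C\ell\iint_{|x-b|\le2\ell,\ 0<y<\varepsilon'\ell+1}|r\eta|^2\,dx\,dy\le C(\varepsilon'+1/\ell).$$

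Hence $2Q_2(f)\le-\max(\frac12,2Q_1(f))$. Thus $f\ne0$ and $Q(f)\le0$. By §9, $f$ is a nonzero real multiple of $\psi$, which contradicts $l(r)=0$. This proves (11).

**15.** So the form can fail to be positive in only one direction. We now construct a polynomial in that direction, accurately enough to locate the change of sign.

With $x=(z-b)/b$, write

$$\Phi=\tfrac45\delta^{-5}Z^{5/2},\qquad\log\xi=2Z^{1/2}(1+ZY).$$

Here $Z=x+O(x^2)$ and $Y=O(1)$ are analytic near $x=0$, uniformly in $a$, and are real for real $x$. Put

$$\lambda(z)=\delta^{-2}Z+\tfrac12p\,\delta^2Y$$

on the disc $\Delta=\{|z-b|\le\rho\}$, where $\rho=\lfloor\varepsilon a\rfloor$ and $\varepsilon$ is small and fixed. This map is real on the real axis, and $\ell\lambda'(z)=1+O(\varepsilon)$. Taylor's formula and (6) give, in the upper half of $\Delta$,

$$\theta_p(\lambda(z))=\tfrac45\delta^{-5}Z^{5/2}+p\,\delta^{-1}Z^{1/2}(1+ZY)+O(1)=\Theta(z)+O(1).$$

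Apart from bounded values of $\lambda$, the upper left and upper right quarters of $\Delta$ are mapped into the second and third sectors of (3) respectively.

Define $G=0$ outside $\Delta$, and

$$G=\ell^{-1/2}\big(\psi(\lambda(z))\,\eta^{-1}+\psi^*(\lambda(z))\,\eta\big)\quad\text{in }\Delta.$$

By (3) and $|E|\ge c$,

$$|G(z)|\le C\ell^{-1/2}(1+|\lambda|)^{-3/4}|E(z)|,\qquad|G(k)|\le C\ell^{-1/2}(1+|\lambda|)^{-3/4}. \tag{12}$$

The second bound holds because $\eta^{-1}=-\eta$ at the points $k$. On $\partial\Delta$ we have $|\lambda|\asymp\delta^{-2}$, so there $|G/E|\le C(\delta/a)^{1/2}$.

**16.** Let $\Sigma$ be the upper half of $\partial\Delta$. *If $F$ is analytic on $\Delta$ and real on the real axis, then*

$$|\mathcal L(GF)|\le C\delta^{1/2}\|F/E\|_{L^2(\Sigma)}. \tag{13}$$

We drop the common factor $2\ell^{-1/2}\operatorname{Re}$ and treat the three terms of (5) in turn.

The first term is the integral of $\psi^*\eta F$ over $[b-\rho,b]$. We move this path to the left half of $\Sigma$ followed by the vertical radius.

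The second term is a sum of residues. It equals the integral of $(\psi^*-\psi)\eta F/(1+\eta^2)$ up the vertical radius and then down the right half of $\Sigma$.

The third term already lies on the vertical radius. The total coefficient of $F$ on that radius is

$$-\psi^*\eta+\frac{(\psi^*-\psi)\eta}{1+\eta^2}+\frac{\psi\eta+\psi^*\eta^3}{1+\eta^2}=0.$$

Only the two arcs remain. Since $b+\rho$ is a midpoint, $|1+\eta^2|\ge c$ on the right arc. By (3), the integrands on both arcs, with the factor $\ell^{-1/2}$ restored, are at most $C(\delta/a)^{1/2}|F/E|$. Cauchy's inequality gives (13).

**17.** To make a polynomial from $G$, put

$$J_1(z)=-\frac1{2\pi i}\oint_{\partial\Delta}\frac{G(\tau)}{\Omega(\tau)}\frac{d\tau}{\tau-z},\qquad J_2(z)=\frac1{2\pi i}\int_0^b\frac{(\Omega_+-\Omega_-)(x)J_1(x)}{x-z}\,dx,$$

and $R=\Omega J_1-J_2$. The function $G+R$ has no jump across $\partial\Delta$ or $[0,b]$. At $0$, $b-\rho$ and $b$ it grows at most like a power of a logarithm, and at infinity it is $O(z^{n-1})$. So it is a real polynomial, and

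$$q_0=\frac zb\,(G+R)$$

has degree at most $n$. The factor $z/b$ is included because $\mu$ may be unbounded at $0$.

By (7) and (12), the density of $J_1$ is $O((\delta/a)^{1/2})$. Hence $J_1$ has $L^2$ norm $O(\delta^{1/2})$ on the real axis, on $b+i\mathbb R_+$, and on $\partial\Delta$ from within. It follows that $J_2$ has norm $O(\delta^{1/2})$ in $H^2$. Since $R(k)=-J_2(k)$, Hilbert's inequality controls $R$ on $\Lambda$. Altogether

$$\int_{[0,b]\,\cup\,(b+i\mathbb R_+)\,\cup\,\Sigma}|R/E|^2\,|dz|+\sum_\Lambda R(k)^2\le C\delta,\qquad|R/E|\le C(\delta/y)^{1/2}\ \text{ for }|z-b|\le\rho/2, \tag{14}$$

where $y=\operatorname{Im}z>0$.

Put $t=(z-b)/a$. From (12) and (14),

$$\|q_0\|\le C,\qquad\|tq_0\|^2\le C\delta,\qquad l(q_0)\to1. \tag{15}$$

Moreover, for $\deg r\le n$,

$$|\mathcal L(\mu q_0r)|\le C\delta^{1/2}\|r\|,\qquad|\mathcal L(\mu q_0^2)|\le C\delta. \tag{16}$$

In the first estimate of (16), the part containing $G$ is bounded by (13) and (10). The part containing $R$ is bounded by Cauchy's inequality, using (9), (10) and (14).

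For the second estimate, write $(G+R)^2=G(G+2R)+R^2$. The function $G+2R$ is analytic on $\Delta$, and its quotient by $E$ has norm $O(\delta^{1/2})$ on $\Sigma$. So (13) bounds the first part by $C\delta$, while (9) and (14) bound the second.

**18.** We can now prove (B). Fix a large integer $K$ and put $g=1-(1-t^2)^{2K}$, so that $0\le g\le1$ on $[0,a]$. We estimate $\mathcal L(\mu gq_0^2)$ from below.

Its sum over $\Lambda$ is nonnegative. By (9), (10) and (15), its vertical integral is at most

$$C_K\int_0^\infty(y/a)^2\,y^{-1}e^{-2y/\ell}\,dy=O_K(\delta^4)$$

in absolute value.

On the interval $I$ where $-2K^{-1/2}\le t\le-K^{-1/2}$ we have $g\ge\frac12$. There, as $a\to\infty$,

$$G=2\ell^{-1/2}|\lambda|^{-3/4}(\cos\vartheta+o(1)),\qquad\vartheta=\operatorname{Im}\theta_p(\lambda(z))-\pi(z-b)-\tfrac{3\pi}4 .$$

The derivative of $\vartheta$ is $-\pi+O(|t|^{3/2})+o(1)$, so $\cos^2\vartheta$ has mean at least $c$ on $I$. Also $|\lambda|\asymp\delta^{-2}K^{-1/2}$ on $I$. Hence $\int_IG^2\ge cK^{1/4}\delta$, whereas $\int_IR^2\le C\delta$.

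Together with (16), this gives

$$\mathcal L\big(\mu(1-t^2)^{2K}q_0^2\big)=\mathcal L(\mu q_0^2)-\mathcal L(\mu gq_0^2)\le(C-cK^{1/4})\delta+O_K(\delta^4),$$

with $c$ and $C$ independent of $K$. For a sufficiently large fixed $K$, this is negative for all large $a$. The polynomial $(1-t^2)^Kq_0$ has degree at most $n+2K$, which proves (B).

**19.** For (A) we need to know that $q_0$ is not too close to polynomials of lower degree. *Given $M$, there is $K$ such that, for all large $a$,*

$$\|q-q_0\|^2\ge M\delta\qquad\text{whenever }\deg q\le n-K. \tag{17}$$

Suppose that $\|q-q_0\|^2<M\delta$, and consider the point $z=b+i\tau a$ with $\tau>0$ small and fixed. There $|E|\ge c|\xi|^{n-\lceil n_0\rceil}\to\infty$. So the first term of $G$ dominates the second, and

$$|G/E|\ge c(\delta/a)^{1/2}\tau^{-3/4}.$$

By (14), and by (10) applied to $q-q_0$,

$$|q/E|\ge(\delta/a)^{1/2}\big(c\tau^{-3/4}-C(1+\sqrt M)\tau^{-1/2}\big)\ge(\delta/a)^{1/2},$$

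once $\tau$ is chosen small enough in terms of $M$.

On the other hand, (15) gives $\|tq\|^2\le C(1+M)\delta$. Apply (10) to $tq$ with $m=n-K+1$, which exceeds $n_0$ for large $a$. At the same point we obtain

$$|q/E|\le C(1+\sqrt M)\,\tau^{-3/2}\,|\xi|^{1-K}(\delta/a)^{1/2}.$$

Here $|\xi|$ exceeds $1$ by an amount depending only on $\tau$. For large $K$ the two bounds contradict each other, which proves (17).

**20.** Let $q\ne0$ have degree at most $n-K$. By (15) we may write $q=\alpha q_0+r$ with $\alpha$ real and $l(r)=0$. By (11) and (16),

$$\mathcal L(\mu q^2)\ge c\|r\|^2-C|\alpha|\delta^{1/2}\|r\|-C\delta\alpha^2\ge\tfrac c2\|r\|^2-C'\delta\alpha^2.$$

If $\alpha=0$, this is positive. If $\alpha\ne0$, then (17), applied to $q/\alpha$, gives $\|r\|^2\ge M\delta\alpha^2$. We choose $M>2C'/c$, and then $K$ as in §19. This proves (A).

**21.** The theorem follows. Let $a$ be large and $j\le n-K$. By (A), $L$ is positive definite on polynomials of degree at most $j$. Its monic orthogonal polynomial $P_j$ therefore has simple real zeros $x_i$. The Gauss rule at these zeros has positive weights $w_i$ and satisfies (1) with $d=2j-1$.

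To locate the nodes, let $l_i$ be the Lagrange basis polynomials, with leading coefficients $c_i$. The polynomial $x(a-1-x)l_i^2+c_i^2P_j^2$ has degree at most $2j-1$. Hence, by (A) for both weights,

$$w_ix_i(a-1-x_i)=L\big(x(a-1-x)l_i^2\big)+c_i^2L(P_j^2)>0.$$

So $0<x_i<a-1$. Since $2n=N(a)+O(1)$, this proves (i) for large $a$.

A positive rule of degree $d$ makes $L(q^2)\ge0$ whenever $2\deg q\le d$. So (B) proves (ii) for large $a$.

For bounded $a$, statement (i) becomes empty when $C$ is increased. Statement (ii) extends to bounded $a$ because adjoining the node $a$, with weight $a^\gamma$, turns a positive rule of offset $a$ into one of offset $a+1$ and the same degree. ∎

**22.** As a first application, we invert $N$. Apart from a bounded error, the least offset at which Alpert's rule with $j$ nodes and degree $2j-1$ has real nodes and positive weights is

$$\frac ju-\frac p{2u}\Big(\frac{u^2-1}3\,j\Big)^{1/5}\approx0.8335566\,j-0.6766\,j^{1/5}.$$

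This is the same for every $\gamma>-1$. Using more nodes, or allowing nodes outside $(0,a-1)$, gains at most a bounded amount.

The leading constant is slightly greater than $5/6$. So no offset of the form $5j/6+O(1)$ suffices for all $j$, although the expression above does not overtake $5j/6$ until $j$ exceeds $20\,000$.

**23.** The constant $C$ in the theorem is not explicit, because §14 argues by compactness. For a given small offset the exact limit is found from the moments.

For example, with $\gamma=0$ and $a=2$, the first five moments are

$$\tfrac32,\quad\tfrac{13}{12},\quad1,\quad\tfrac{119}{120},\quad1.$$

Their Hankel determinant is $-1/9600$, so degree $4$ is impossible. Degree $2$ is reached by Alpert's rule with nodes $\frac15,1$ and weights $\frac{25}{48},\frac{47}{48}$. Applied to $X=(8+x)^{-2}$, it gives

$$\sum_{k\ge10}\frac1{k^2}\approx\frac18-\frac{25}{48\cdot8.2^2}-\frac{47}{48\cdot9^2}=0.1051656\ldots$$

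Adding the first nine terms, we obtain $1.644933\ldots$ for the sum of the reciprocal squares, whose value is $1.644934\ldots$, without forming any derivative of the general term.
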